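# The capacity region of the Gaussian interference channel with arbitrary feedback and overhearing, to within four bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahai, Aggarwal, Yuksel and Sabharwal determined the capacity region of the symmetric two-user Gaussian interference channel to within 4.59 bits for every pattern of noiseless feedback links. We remove the symmetry assumption and reduce the gap to 2 bits. We also allow each of the four feedback links an arbitrary noise level, and let the transmitters overhear each other through links of arbitrary strengths. For this model we determine the whole capacity region to within 4 bits, for all parameter values. For its linear deterministic version we determine the region exactly.

## 1. Model

Throughout, $\{i,j\}=\{1,2\}$, and logarithms are to base 2. Receiver $i$ observes
$$Y_i=a_iX_i+b_jX_j+Z_i=h_iX+Z_i,\qquad X=(X_1,X_2)^T .$$
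The gains are arbitrary complex numbers, and $H$ is the matrix with rows $h_1,h_2$. Put $S_i=|a_i|^2$ and $I_i=|b_i|^2$.

Transmitter $j$ observes, strictly causally, the three signals
$$\sqrt{\phi_i}\,Y_j+\sqrt{1-\phi_i}\,\xi_i,\qquad \sqrt{\psi_i}\,Y_i+\sqrt{1-\psi_i}\,\xi_i',\qquad \sqrt{\Gamma_i}\,X_i+\xi_i''.$$
These are direct feedback, cross feedback and overhearing. The subscript names the user being heard. The link qualities $\phi_i,\psi_i\in[0,1]$ range from absent (0) to noiseless (1), and $\Gamma_i\ge0$.

All the $Z$'s and $\xi$'s are independent $\mathcal{CN}(0,1)$ variables, i.i.d. in time. The messages $W_1,W_2$ are independent and uniform. Each input has expected power at most 1, averaged over the block.

The noiseless models of [1] have $\Gamma_1=\Gamma_2=0$, and their binary labels are $(\phi_2\,\psi_1\,\psi_2\,\phi_1)$. There are fifteen nonzero patterns, or nine up to exchanging the users.

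Transmitter $j$ hears $X_i$ with total signal-to-noise ratio (SNR)
$$C_i=\phi_iI_i+\psi_iS_i+\Gamma_i .$$
Define
$$A_i=1+S_i+I_j,\qquad A_i^*=1+(\sqrt{S_i}+\sqrt{I_j})^2\le 2A_i,\qquad k_i=1+C_i,$$
$$\pi_i=1+\frac{S_i}{1+\max(I_i,C_i)},\qquad \delta_i=1+\frac{C_i}{1+I_i},\qquad \eta_i=k_j\pi_i+I_j,$$
$$\Delta=\det(\mathrm{Id}+HH^*)=1+S_1+S_2+I_1+I_2+|\det H|^2 .$$
Expanding the product gives an inequality that we use twice:
$$A_j\delta_i\le k_i(1+S_j)+I_i. \tag{1}$$

A region $\mathcal O$ is *within $\gamma$ bits of capacity* if it contains the capacity region, and $((R_1-\gamma)^+,(R_2-\gamma)^+)$ lies in the capacity region for every $(R_1,R_2)\in\mathcal O$.

## 2. Known and new results

### Previous work

| Setting | Known result |
|---|---|
| Symmetric gains, all noiseless patterns [1] | Region within 2.59 or 4.59 bits, depending on the pattern; exact deterministic region |
| Arbitrary gains, two noiseless direct links [2] | Region within 2 bits; exact deterministic region |
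| Noisy direct links only, symmetric [3] and then arbitrary gains [4] | Region within 4.4 bits per real channel use; exact deterministic region [4] |
| Overhearing only, with $\Gamma_1=\Gamma_2$ [5] | Sum capacity within 20 bits; exact deterministic sum capacity |
| One-way overhearing [6] | Region within a constant gap for symmetric gains and in some asymmetric regimes |

Wang and Tse [7] obtained a 6.5-bit result for a different model, in which the transmitters confer over out-of-band bit pipes.

### New results

**Theorem 1.** For all values of the parameters, the nonnegative pairs satisfying, for both choices of $(i,j)$,
$$R_i\le\min\{\log 2A_i,\ \log(k_i+S_i)\}, \tag{2}$$
$$R_1+R_2\le\min\{\log(2A_j\delta_i\pi_i),\ \log 2\Delta,\ \log(12\eta_1\eta_2)\}, \tag{3}$$
$$R_i+2R_j\le\log(12A_j\pi_j\delta_i\eta_i) \tag{4}$$
form a region within **4 bits** of capacity.

Thus, up to 4 bits, the six feedback and overhearing links matter only through the two numbers $C_1,C_2$.

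**Theorem 2.** Consider any of the fifteen noiseless patterns, with arbitrary gains, and put $\sigma_i=1+S_i/(1+I_i)$. Impose, for both choices of $(i,j)$,
$$R_i\le\min\{\log A_i^*,\ \log(1+S_i+\phi_iI_i)\},\qquad R_1+R_2\le\log(A_j^*\sigma_i). \tag{5}$$
If the only link present is $\phi_i=1$, impose also
$$R_i+2R_j\le\log\big(4A_j^*\sigma_j(\sigma_i+I_j)\big). \tag{6}$$
The resulting region is within **2 bits** of capacity.

For the linear deterministic model, identify $\nu$-bit vectors with $\mathbb F_2[x]/(x^\nu)$, so that multiplication by $x$ is the down-shift. Fix integers $\mathsf a_i,\mathsf b_i,\mathsf c_i\in[0,\nu]$. Receiver $i$ observes $Y_i=x^{\nu-\mathsf a_i}X_i+x^{\nu-\mathsf b_j}X_j$. Transmitter $j$ observes the top $\mathsf c_i$ bits of $X_i$, strictly causally. The feedback patterns of [1] correspond to $\mathsf c_i=\max(\phi_i\mathsf b_i,\psi_i\mathsf a_i)$.

Let $\rho$ be the $\mathbb F_2$-rank of $(X_1,X_2)\mapsto(Y_1,Y_2)$, and put
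$$\mathsf y_i=\max(\mathsf a_i,\mathsf b_j),\quad \mathsf p_i=(\mathsf a_i-\max(\mathsf b_i,\mathsf c_i))^+,\quad \mathsf d_i=(\mathsf c_i-\mathsf b_i)^+,\quad \mathsf e_i=\max(\mathsf p_i+\mathsf c_j,\mathsf b_j).$$

**Theorem 3.** The deterministic capacity region is exactly the set of nonnegative pairs satisfying, for both choices of $(i,j)$,
$$R_i\le\min\{\mathsf y_i,\max(\mathsf a_i,\mathsf c_i)\},$$
$$R_1+R_2\le\min\{\mathsf y_j+\mathsf d_i+\mathsf p_i,\ \rho,\ \mathsf e_1+\mathsf e_2\},$$
$$R_i+2R_j\le \mathsf y_j+\mathsf p_j+\mathsf d_i+\mathsf e_i .$$

### Comparison and credit

Theorems 2 and 3 extend the capacity results of [1] to arbitrary gains, and Theorem 2 lowers the gap for each of the nine models. To my knowledge, Theorem 1 is the first constant-gap capacity region for all gains with noisy cross feedback, and the first with two-way in-band overhearing.

For real channels the same proofs apply with all rates halved. Theorem 1 therefore reduces the 4.4 bits of [4] to 2. It also reduces the 20-bit sum-rate gap of [5] to 8. I do not improve the constant in every special case: for two noiseless direct links Theorem 2 matches [2], and smaller gaps than 4 bits are known without feedback [8] and in some regimes of [6].

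The four message types and the block-Markov structure come from [5, 9]. The private power level comes from [8], and the use of linear beams for cooperative messages follows [5, 7]. The independent-copy genie is due to Telatar and Tse [10] and also appears in [1]. Bounds of the form (2)–(3) appear in [5] for independent noises, and (4) extends bounds in [1, 3, 4, 6].

The two main new steps are a converse that handles the noise correlations created by arbitrary feedback, and an explicit rate allocation that reaches the whole outer region up to the stated gaps.

## 3. The converse

### 3.1 Rules of calculation

Put $V_i=b_iX_i+Z_j$. After subtracting its own input, transmitter $j$ sees
$$F_i=\Big(\sqrt{\phi_i}V_i+\sqrt{1-\phi_i}\,\xi_i,\ \ \sqrt{\psi_i}(a_iX_i+Z_i)+\sqrt{1-\psi_i}\,\xi_i',\ \ \sqrt{\Gamma_i}X_i+\xi_i''\Big).$$
So its input at time $\tau$ is a function of $(W_j,F_i^{\tau-1})$.

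Let $G_i=(V_i,F_i)$. The first component of $F_i$ is redundant given $V_i$. Hence $G_i$ observes $X_i$ with SNR
$$B_i=I_i+\psi_iS_i+\Gamma_i,\qquad \max(I_i,C_i)\le B_i\le I_i+C_i .$$

Fix a code of length $n$. An *observation* $O$ is a fixed linear function of the current inputs and noises. For possibly empty collections $U,W$ of messages, write
$$I_n(W;O|U)=\tfrac1nI(W;O^n|U),\qquad \mathcal I(O|U)=\tfrac1n\sum_\tau I(X_\tau;O_\tau|U,O^{\tau-1}),$$
$$\langle O'|O\rangle=\tfrac1n\sum_\tau I(X_\tau;O'_\tau|O_\tau).$$
Here $X_\tau$ is the input pair at time $\tau$, and $\mathcal I$ is Massey's directed information. We use four rules.

**(R1)** $\mathcal I(O|U)=I_n(W;O|U)+\mathcal I(O|U,W)$. In particular, $I_n(W;O|U)\le\mathcal I(O|U)$.

**(R2)** $\mathcal I(O,O'|U)\le\mathcal I(O|U)+\langle O'|O\rangle$, where $O$ may be empty.

Both follow from the chain rule, because the current observations are independent of the messages and the past given $X_\tau$.

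**(R3)** Suppose $U=W_j$ and $F_i$ is among the observations. Then the conditioning determines $X_j$ up to the current time. So $Y_j$ and $V_i$ are interchangeable, and the last term of (R2) may be replaced by $\langle O'|O,X_j\rangle$.

**(R4)** Suppose that, after subtracting multiples of $X_j$, the observations $O$ and $(O,O')$ see $X_i$ with SNRs $s\le s'<\infty$. Then
$$\langle O'|O,X_j\rangle\le\log\frac{1+s'}{1+s}.$$
Indeed, after whitening, $O'$ adds an independent look at $X_i$ with SNR $s'-s$. The linear estimate of $X_i$ from $O$ designed for unit power has time-averaged squared error at most $1/(1+s)$. The Gaussian maximum-entropy bound and Jensen's inequality give $\log(1+\frac{s'-s}{1+s})$.

Below we omit the vanishing terms from Fano's inequality.

### 3.2 Basic bounds

Put $g_i=\mathcal I(G_i|W_j)$. Fano's inequality and the rules give
$$R_i\le\mathcal I(Y_i)\le\log A_i^*,\qquad R_i\le\mathcal I(Y_i,F_i|W_j)\le\log(1+S_i+\phi_iI_i+\Gamma_i), \tag{7}$$
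$$R_i\le \mathcal I(G_i,Y_i|W_j)\le g_i+\log\frac{1+I_i+S_i+\Gamma_i}{1+B_i}\le g_i+\log\pi_i. \tag{8}$$
Next, $R_j\le\mathcal I(Y_j)-\mathcal I(Y_j|W_j)$ by (R1), while
$$g_i=\mathcal I(Y_j,F_i|W_j)\le\mathcal I(Y_j|W_j)+\log\frac{1+B_i}{1+I_i}.$$
Therefore
$$R_j+g_i\le\log\Big(A_j^*\frac{1+B_i}{1+I_i}\Big)\le\log(2A_j\delta_i). \tag{9}$$
Adding (8) and (9) gives
$$R_1+R_2\le\log\Big(A_j^*\Big(1+\frac{S_i+\Gamma_i}{1+I_i}\Big)\Big)\le\log(2A_j\delta_i\pi_i). \tag{10}$$

Let $\Sigma$ be the time-averaged second-moment matrix of $X$. Its diagonal entries are at most 1, so $\Sigma\preceq2\,\mathrm{Id}$ and $\det\Sigma\le1$. Hence
$$R_1+R_2\le\mathcal I(Y_1,Y_2)\le\log\big(1+\operatorname{tr}(H\Sigma H^*)+|\det H|^2\det\Sigma\big)\le\log2\Delta .$$

It remains to prove (4), (6) and the last bound in (3). Put $\theta_j=\max(\phi_j,\psi_j)$.

### 3.3 The case $\theta_j>1/6$

In this case
$$1+S_j+\phi_jI_j+\Gamma_j\le6k_j\pi_j. \tag{11}$$
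If $\psi_j>1/6$, the left side is at most $6k_j$. If $\phi_j>1/6$, then $1+\max(I_j,C_j)\le6k_j$, so the right side is at least $6k_j+S_j$.

By (7), $R_j\le\log(6k_j\pi_j)$. Adding (10) and using $k_j\pi_i\le\eta_i$ proves (4).

Also, (1) and (11) give $A_j\delta_i\le6k_j\eta_j$. So (10) gives $R_1+R_2\le\log(12\eta_1\eta_2)$.

### 3.4 The case $\theta_j\le1/6$

Give receiver $i$ the observation $O=(\tilde G_i,F_j)$. We use two choices of $\tilde G_i$:

- the *fresh genie*, which is $G_i$ with all its noises replaced by independent copies;
- the *true genie* $\tilde G_i=G_i$, used only when both $\theta_1,\theta_2\le1/6$.

In either case the nonredundant components of $(O,Y_i)$ have nonsingular noise covariance, so all terms below are finite.

By (R1), $R_i\le\mathcal I(O,Y_i)-\mathcal I(O,Y_i|W_i)$. Use (R2) on the first term, expand $\mathcal I(O)=I_n(W_i;O)+\mathcal I(O|W_i)$, and apply (R3). This gives
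$$R_i\le I_n(W_i;O)+\langle O|X_i\rangle+\langle Y_i|O\rangle-\mathcal I(\tilde G_i,G_j|W_i). \tag{12}$$

To bound $\langle Y_i|O\rangle$, estimate $X_i$ from $\tilde G_i$ and $X_j$ from $F_j$ as in (R4). The errors $e_i,e_j$ have time-averaged second moments at most $1/(1+B_i)$ and $1/k_j$.

We have $\mathbb E[b_je_j\bar Z_i]=-\phi_jI_j/k_j$. Similarly, $\mathbb E[a_ie_i\bar Z_i]$ is $0$ for the fresh genie and $-\psi_iS_i/(1+B_i)$ for the true genie. These correlations are nonpositive. So the time average of $\mathbb E|Z_i+a_ie_i+b_je_j|^2$ is at most
$$1+\frac{2S_i}{1+B_i}+\frac{2I_j}{k_j}\le\frac{2\eta_i}{k_j}.$$
If $v$ is the variance of $Z_i$ given the noise in $O$, it follows that
$$\langle Y_i|O\rangle\le\log\frac{2\eta_i}{k_jv}. \tag{13}$$

**Fresh genie.** Here $v=1-\phi_j$ and $\langle O|X_i\rangle\le\log k_j$. The directed information in (12) equals $g_j$, because $\tilde G_i$ reduces to independent noise once $X_i$ is known. Independence of the messages and (R1)–(R3) give
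$$I_n(W_i;O)\le I_n(W_i;G_i,O|W_j)\le g_i+\langle O|G_i,X_j\rangle .$$

Given the noise in $F_j$, the variables $Z_1,Z_2$ remain independent, with variances at least $1-\theta_j$. So, after $X_j$ is subtracted, $(G_i,O)$ sees $X_i$ with SNR at most $B_i/(1-\theta_j)+B_i$. By (R4),
$$\langle O|G_i,X_j\rangle\le\log\frac{2-\theta_j}{1-\theta_j}.$$
Substituting in (12),
$$R_i+g_j-g_i\le\log(\kappa\eta_i),\qquad \kappa=\frac{2(2-\theta_j)}{(1-\theta_j)^2}<6. \tag{14}$$
Adding (14), (9), and (8) for user $j$ gives
$$R_i+2R_j\le\log\Big(\kappa A_j^*\pi_j\eta_i\frac{1+B_i}{1+I_i}\Big).$$
This proves (4). It also proves (6), since there $\theta_j=0$, $\kappa=4$, $B_i=I_i$, $\pi_j=\sigma_j$ and $\eta_i=\sigma_i+I_j$.

**True genie.** Now
$$\frac1v=1+\frac{\phi_j}{1-\phi_j}+\frac{\psi_i}{1-\psi_i}\le\frac75.$$
Even given $Z_1,Z_2$ and the noise in $G_i$, the components of $F_j$ have independent noises of variance at least $5/6$. So $\langle O|X_i\rangle\le\log(6k_j/5)$. Also $I_n(W_i;O)\le\mathcal I(G_1,G_2|W_j)$. Hence (12) and (13) give
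$$R_i\le\log\big(\tfrac{84}{25}\eta_i\big)+\mathcal I(G_1,G_2|W_j)-\mathcal I(G_1,G_2|W_i).$$
Sum over $i$. The directed informations cancel, and $(84/25)^2<12$.

This proves all the outer bounds of Theorems 1 and 2. ∎

## 4. An inner bound

Choose $\alpha\in(0,1]$, powers $t_i,r_i\in[0,\alpha]$, and beams $v_i\in\mathbb C^2$ with
$$\alpha+\|v_1\|^2+\|v_2\|^2\le1.$$
Here $t_i$ will be the power of user $i$ that the other transmitter leaves undecoded, and $r_i$ the power that the other receiver leaves undecoded.

Declare each user to be of one of two types:

- *public*, which requires $t_i\ge r_i$ and $v_i=0$;
- *relayed*, which requires $t_i\le r_i$.

Put $q_i=\min(t_i,r_i)$, $N_i=1+I_jr_j+|h_iv_j|^2$ and $L_i(z)=\log(1+z/N_i)$. Define
$$K_i=\log\frac{1+\alpha C_i}{1+t_iC_i},\qquad D_i=\log\frac{1+r_iC_i}{1+q_iC_i},\qquad M_i=L_i\big(\alpha S_i+|h_iv_i|^2+I_j(\alpha-r_j)\big),$$
$$P_i=L_i(S_iq_i),\qquad T_i=L_i(S_it_i),\qquad Q_i=L_i(S_ir_i+|h_iv_i|^2).$$
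Define $P_i^+,T_i^+,Q_i^+$ by adding $I_j(t_j-q_j)$ to the argument of $L_i$. A public user has $D_i=0$ and $Q_i=P_i$. A relayed user has $T_i=P_i$ and $T_i^+=P_i^+$.

**Lemma 4.** Split $R_i=c_i+m_i+s_i+p_i$ into nonnegative parts, with $s_i=0$ for a public user and $m_i=0$ for a relayed user. Then $(R_1,R_2)$ is in the capacity region if, for both $i$:

- **(C1)** $c_i+s_i\le K_i$ and $s_i\le D_i$;
- **(C2)** $R_i+c_j+m_j\le M_i$;
- **(C3)** if $p_i>0$, then $p_i\le P_i$ and $p_i+m_j\le P_i^+$;
- **(C4)** if $m_i>0$, then $p_i+m_i\le T_i$ and $p_i+m_i+m_j\le T_i^+$;
- **(C5)** if $s_i>0$, then $p_i+s_i\le Q_i$ and $p_i+s_i+m_j\le Q_i^+$.

*Proof.* Use many blocks of length $n$. In each block, user $i$ has new indices $\mathbf c_i,\mathbf m_i,\mathbf s_i,\mathbf p_i$ of the four rates. A prime denotes the previous block, and $\mathbf o=(\mathbf c_1',\mathbf c_2')$. The primed indices are fixed in the first block, and $\mathbf c_i,\mathbf s_i$ are fixed in the last.

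For every block and every index tuple, draw independent i.i.d. Gaussian codewords as follows.

| Codeword | Indexed by | Power |
|---|---|---|
| top | $\mathbf o,\mathbf c_i$ | $\alpha-\max(t_i,r_i)$ |
| middle | $\mathbf o,\mathbf c_i,\mathbf m_i,\mathbf s_i',\mathbf s_i$ | $\max(t_i,r_i)-q_i$ |
| bottom | $\mathbf o,\mathbf m_i,\mathbf s_i',\mathbf p_i$ | $q_i$ |
| beam | $\mathbf o,\mathbf s_i'$ | $1$ |

Transmitter $i$ sends the sum of its top, middle and bottom words. In addition, the two transmitters jointly send $v_i$ times the beam word of user $i$, for each $i$.

*Decoding at transmitter $j$.* By induction it knows $\mathbf o,\mathbf s_1',\mathbf s_2'$. It removes the beams from $F_i$ and decodes $(\mathbf c_i,\mathbf s_i)$. It treats the bottom word as noise, and also the middle word if user $i$ is public. This noise has input power $t_i$. The conditions for this superposition decoding are (C1).

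*Decoding at receiver $i$.* It decodes backwards, so it knows the current $\mathbf c_1,\mathbf c_2,\mathbf s_i$. It treats user $j$'s beam and bottom words as noise, and also the middle word if user $j$ is relayed. The total noise power is $N_i$.

It seeks the unique $(\mathbf o,\mathbf m_i,\mathbf s_i',\mathbf p_i)$ whose words are jointly typical with its output for some $\mathbf m_j$. Suppose the words in which a false candidate differs from the truth have total received power $z$. By the joint typicality lemma [11], that candidate passes with probability at most $2^{-n(L_i(z)-o(1))}$.

If $\mathbf o$ is wrong, every decoded word differs, and the union bound gives (C2). If $\mathbf o$ is right, then $\mathbf m_i$ is wrong, or $\mathbf s_i'$ is wrong, or only $\mathbf p_i$ is wrong. In each case $\mathbf m_j$ may be right or wrong. These cases give (C4), (C5) and (C3), respectively. An index of rate zero cannot be wrong.

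This analysis assumes that the transmitters use the true indices, as they do until the first decoding error. Reduce the powers and the positive rates slightly, and send zero in any block that would violate the power constraint. The error probability then vanishes as $n\to\infty$. Letting the number of blocks grow and taking the closure proves the lemma. ∎

**Lemma 5.** A nonnegative pair $(R_1,R_2)$ is in the capacity region if it satisfies the following conditions.

For both $i$:

- **(a)** $R_i\le M_i$
- **(b)** $R_i\le K_i+T_i$
- **(c)** $R_1+R_2\le M_j+Q_i$
- **(d)** $R_1+R_2\le M_j+D_i+P_i$

For each public user $j$:

- **(e)** $R_1+R_2\le K_1+K_2+T_i^++P_j$
- **(f)** $R_i+2R_j\le K_j+M_j+Q_i^++P_j$, required only if $i$ is relayed
- **(g)** $R_i+2R_j\le K_j+M_j+D_i+P_i^++P_j$
- **(h)** $R_j\le K_j+P_i^++P_j$

If both users are public:

- **(k)** $R_i+2R_j\le K_i+2K_j+T_j^++P_i^++P_j$, for both $i$
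- **(l)** $R_1+R_2\le K_1+K_2+P_1^++P_2^+$

If user $i$ is relayed and $t_i=0$, conditions (e), (g) and (h) may be omitted.

*Proof.* Put $w_j=R_j-K_j$ and $u_j=R_1+R_2-M_i$. Both are at most $R_j$, the second by (a). Let $\ell_j=\max(0,\,u_j-D_j,\,\ell_j')$, where
$$\ell_j'=\begin{cases}w_j&\text{if } j\text{ is relayed},\\ w_j+w_i-T_i^+&\text{if both are public},\\ w_j+u_i-Q_i^+&\text{if } j\text{ is public and } i\text{ is relayed}.\end{cases}$$
Conditions (b) and (c) say that $w_i\le T_i$ and $u_i\le Q_i$, so $\ell_j\le R_j$. Also $\ell_j\le P_j$, by (d) together with (b), (e) or (f) in the three respective cases. Set
$$p_j=\begin{cases}\ell_j&\text{if } j\text{ is relayed},\\ \max(\ell_j,\ \ell_i+w_j-P_i^+)&\text{if } j\text{ is public}.\end{cases}$$

The new term $\ell_i+w_j-P_i^+$ is at most $w_j\le R_j$. It is also at most $P_j$, as we see from the possible values of $\ell_i$:

- for $\ell_i=0$, use (h);
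- for $\ell_i=u_i-D_i$, use (g);
- for $\ell_i=\ell_i'$, use (e) if $i$ is relayed and (k) if $i$ is public.

Thus $0\le p_j\le\min(P_j,R_j)$.

Set $m_j=(w_j-p_j)^+$ and $s_j=(u_j-p_j)^+$. Then $m_j=0$ for a relayed user and $s_j=0$ for a public user. Consequently $c_j=R_j-p_j-m_j-s_j$ is nonnegative.

We have $p_j+m_j\ge w_j$, $s_j\le D_j$ and $p_j+s_j\ge u_j$, which give (C1) and (C2). The first inequalities in (C3)–(C5) follow from $p_i\le P_i$, (b) and (c). If $m_j=0$, they imply the second inequalities.

Suppose $m_j>0$. Then $j$ is public and $m_j=w_j-p_j$. The second inequalities in (C4) and (C5) follow from $p_j\ge\ell_j'$. The one in (C3) reads $p_i+w_j-P_i^+\le p_j$, which holds by definition if $p_i=\ell_i$. Otherwise both users are public and $p_i=\ell_j+w_i-P_j^+$. Then (l) gives $p_i+w_j-P_i^+\le\ell_j\le p_j$.

Finally, suppose $i$ is relayed and $t_i=0$. Then $p_i=P_i=0$, so (C3) is void for user $i$. We may take $p_j=\ell_j$, and (e), (g), (h) are not used. ∎

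## 5. Proof of Theorem 1

### 5.1 Two reductions

These also apply to Theorem 2. Let $(R_1,R_2)$ lie in the outer region, and let $\gamma$ be the claimed gap.

First suppose $R_j\le\gamma$, so that only user $i$ needs a positive rate. Direct transmission achieves $\log(1+S_i)$. Decode-and-forward through transmitter $j$, with independent Gaussian inputs, achieves $\min(\log k_i,\log A_i)$ [11, Ch. 16]. The first is within one bit of (2) if $C_i\le S_i$, and the second is within one bit otherwise. So we may assume $R_1,R_2>\gamma$.

Second, call the sum of the rate coefficients in a condition of Lemma 5 its *weight* $w$. Say that the condition has *loss* at most $\Lambda$ if every point of the outer region violates it by at most $\log\Lambda$. The pair $(R_1-\gamma,R_2-\gamma)$ satisfies the condition whenever $\Lambda\le2^{w\gamma}$.

For $\gamma=4$, the permitted losses at weights 1, 2, 3 are $16$, $256$, $4096$. We write $x\succeq y$ for $x\ge\log y$.

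### 5.2 Parameters

Declare user $i$ public if $C_i\le I_i$, and relayed otherwise. Take
$$\alpha=1-\tfrac14\,\#\{\text{relayed users}\},\qquad t_i=\frac\alpha{k_i},\qquad r_i=\frac{\alpha}{1+I_i}.$$
For a relayed user $i$, let $E=\mathrm{Id}+h_j^*h_j$ and
$$v_i=\frac{E^{-1}h_i^*}{2\,(h_iE^{-1}h_i^*)^{1/2}},$$
with $v_i=0$ if $h_i=0$. Since $\det E=A_j$ and $\det(E+h_i^*h_i)=\Delta$,
$$\|v_i\|^2+|h_jv_i|^2\le\tfrac14,\qquad |h_iv_i|^2=\tfrac14(\Delta/A_j-1).$$
So the power constraint holds, and $N_i\le2$.

Put $\lambda=2/\alpha\le4$ and $\mu=(1+\alpha)/\alpha\in[2,3]$. Substitution gives
$$M_i\succeq \frac{A_i}{\lambda},\quad P_i\succeq\frac{\pi_i}{\lambda},\quad T_i\succeq\frac{1+S_i/k_i}{\lambda},\quad K_i\succeq\frac{k_i}{\mu},\quad D_i\succeq\frac{\delta_i}{\mu}.$$
For a public user the last bound holds because $\delta_i\le2$. For a relayed user we also have $Q_i\succeq\Delta/(8A_j)$.

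If user $j$ is public, then $\alpha\ge3/4$, so $\lambda\le8/3$ and $\mu\le7/3$. Moreover $N_i=1+I_jr_j\le1+\alpha$. This gives
$$K_j+P_i^+\succeq\frac{\eta_i}{\mu^2},\qquad K_1+K_2+T_i^+\succeq\frac{k_j(k_i+S_i)+k_iI_j}{\mu^3}\ge\frac{A_i\delta_j}{\mu^3},$$
where the last step is (1). If also $i$ is relayed, then $Q_i^+\succeq(\Delta/A_j+I_j/k_j)/8$.

### 5.3 Losses

Compare these estimates with (2)–(4). For a public user, (c) coincides with (d).

| Condition | Weight | Right side $\succeq$ | Loss at most |
|---|---|---|---|
| (a) | 1 | $A_i/\lambda$ | $2\lambda\le8$ |
| (b) | 1 | $(k_i+S_i)/(\lambda\mu)$ | $\lambda\mu\le12$ |
| (c), $i$ relayed | 2 | $\Delta/(8\lambda)$ | $16\lambda\le64$ |
| (d) | 2 | $A_j\delta_i\pi_i/(\lambda^2\mu)$ | $2\lambda^2\mu\le96$ |
| (e) | 2 | $A_i\delta_j\pi_j/(\lambda\mu^3)$ | $2\lambda\mu^3<68$ |
| (f) | 3 | $(k_j\Delta+A_jI_j)\pi_j/(8\lambda^2\mu)$ | $64\lambda^2\mu<1100$ |
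| (g) | 3 | $A_j\pi_j\delta_i\eta_i/(\lambda^2\mu^3)$ | $12\lambda^2\mu^3<1100$ |
| (h) | 1 | $\eta_i\pi_j/(\lambda\mu^2)$ | $\lambda\mu^2<15$ |
| (k) | 3 | $A_j\pi_j\delta_i\eta_i/64$ | $768$ |
| (l) | 2 | $\eta_1\eta_2/16$ | $192$ |

Rows (k) and (l) use $\lambda=\mu=2$. Two rows need further explanation.

For (h), user $j$ is public, so
$$\eta_i\pi_j\ge(k_j+I_j)\Big(1+\frac{S_j}{1+I_j}\Big)\ge k_j+S_j.$$

For (f), add $R_j\le\log(k_j+S_j)$ and $R_1+R_2\le\log(2A_i\delta_j\pi_j)$. Since $\delta_j\le2$,
$$R_i+2R_j\le\log\big(4(k_j+S_j)A_i\pi_j\big).$$
From $a_1a_2=\det H+b_1b_2$ we get $S_1S_2\le2|\det H|^2+2I_1I_2$. Hence
$$(k_j+S_j)A_i=k_jA_i+S_j+S_jI_j+S_1S_2\le2(k_j\Delta+A_jI_j),$$
which gives the stated loss.

Every loss is permitted, so Lemma 5 proves Theorem 1. ∎

## 6. Proof of Theorem 2

The outer bounds were proved in Section 3. The permitted losses at weights 1, 2, 3 are now $4$, $16$, $64$.

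**Case 1: both transmitters receive some feedback.** Declare both users relayed. Take $\alpha=1$, $t_i=r_i=1/(1+I_i)$ and $v_i=0$. Then $N_i\le2$, $M_i\succeq A_i/2$ and $P_i=T_i=Q_i\succeq\sigma_i/2$. Moreover,
$$2^{K_i}\sigma_i\ge\tfrac12(1+S_i+\phi_iI_i). \tag{15}$$
If $\phi_i=1$, this holds because $C_i\ge I_i$ gives $2^{K_i}\ge(1+I_i)/2$. If $\phi_i=0$, then $C_i=S_i$ and $2^{K_i}\sigma_i=1+S_i$.

So (a) and (b) have loss at most 4, and (c) and (d) have loss at most 8.

In the remaining cases we may assume that only transmitter 1 receives feedback. Then $C_1=K_1=0$. Declare user 1 public and user 2 relayed, so that (e)–(h) have $j=1$ and $i=2$.

**Case 2: $\psi_2=0$ or $\sigma_2\le4$.** Use the parameters of Case 1, except that $t_1=1$. Then $T_1\succeq(1+S_1)/2$, which gives (b) for user 1. The other instances of (a)–(d) hold as before. Also
$$P_2^+=T_2^+=Q_2^+\succeq(\sigma_2+I_1)/2.$$

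By (15) and $K_2\ge0$, we have $K_2+T_2^+\succeq A_2/4$. So (e) has loss at most 16.

Since $(\sigma_2+I_1)\sigma_1\ge1+S_1$, condition (h) has loss at most 4.

Conditions (f) and (g) coincide, and their right side is $\succeq A_1\sigma_1(\sigma_2+I_1)/8$. If $\psi_2=0$, bound (6) shows that the loss is at most 64. If $\sigma_2\le4$, then (5) gives
$$2R_1+R_2\le\log\big(2A_1\sigma_2(1+S_1)\big)\le\log\big(8A_1(1+S_1)\big),$$
and the loss is again at most 64.

**Case 3: $\psi_2=1$ and $\sigma_2>4$.** Take
$$\alpha=t_1=\tfrac23,\qquad t_2=0,\qquad r_i=\frac{\alpha}{1+I_i}.$$
Choose $v_2$ with $\|v_2\|^2=1/3$ and $h_1v_2=0$. Then $|h_2v_2|^2\ge|\det H|^2/(3A_1)$ and $N_i\le5/3$. Hence
$$M_i\succeq\tfrac25A_i,\quad P_1=Q_1\succeq\tfrac25\sigma_1,\quad T_1\succeq\tfrac25(1+S_1),\quad K_2\succeq\tfrac23k_2,\quad D_2,Q_2\succeq\tfrac25\sigma_2 .$$

Bound (5) gives $R_1\le\log(1+S_1)$ and $R_2\le\log k_2$. Also $k_2\le\frac43A_2$, because $S_2>3I_2$. Thus (a) and (b) have loss at most $10/3$, and (c) and (d) have loss at most $25/2$.

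Since $t_2=0$, only (f) remains. Put
$$\Omega=A_1+\tfrac23S_2+\tfrac13|\det H|^2+\tfrac23I_1A_1 .$$
We have $2^{Q_2^+}=(1+S_2r_2+|h_2v_2|^2+\alpha I_1)/N_2$ and $A_1\ge1+I_2$. So $Q_2^+\succeq3\Omega/(5A_1)$, and the right side of (f) is $\succeq\frac{12}{125}\Omega\sigma_1$.

On the other hand, (5) gives $2R_1+R_2\le\log((1+S_1)A_2^*\sigma_1)$. Using $(x+y+z)^2\le2x^2+4y^2+4z^2$,
$$\begin{aligned}(1+S_1)A_2^*&\le A_1+2S_2+2I_1+\big(|\det H|+\sqrt{I_1I_2}+\sqrt{S_1I_1}\big)^2\\&\le A_1+2S_2+2|\det H|^2+4I_1A_1\le6\Omega .\end{aligned}$$
The loss is at most $6\cdot125/12=62.5<64$. ∎

## 7. Proof of Theorem 3

**Converse.** Let $V_i$ and $F_i$ be the top $\mathsf b_i$ and top $\mathsf c_i$ bits of $X_i$. Rules (R1)–(R3) still hold. Each term $\langle O'|O\rangle$ is now a conditional entropy, bounded by a dimension.

The arguments of Section 3.2 give both single-rate bounds, the bound $R_1+R_2\le\rho$, and
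$$R_i\le g_i+\mathsf p_i,\qquad R_j+g_i\le\mathsf y_j+\mathsf d_i. \tag{16}$$
There is no noise, so the fresh genie equals $G_i$. In the derivation of (14) we now have
$$\langle O|G_i,X_j\rangle=0,\qquad \langle O|X_i\rangle\le\mathsf c_j,\qquad \langle Y_i|O\rangle\le\max(\mathsf p_i,\mathsf b_j-\mathsf c_j).$$
Therefore
$$R_i+g_j-g_i\le\mathsf e_i. \tag{17}$$
The three remaining bounds are the sums of inequalities from (16) and (17) in which $g_1,g_2$ cancel.

**Achievability.** Declare user $i$ public if $\mathsf c_i\le\mathsf b_i$, and relayed otherwise. Use the scheme of Lemma 4 with symbols uniform on the following subspaces:

- top: all vectors;
- middle: vectors whose top $\min(\mathsf b_i,\mathsf c_i)$ bits vanish;
- bottom: vectors whose top $\max(\mathsf b_i,\mathsf c_i)$ bits vanish;
- beam, for a relayed user only: the kernel of $(X_1,X_2)\mapsto Y_j$.

Every word that a decoder treated as noise is now invisible to it. A false candidate matches the observed sequence with probability $2^{-nd}$, where $d$ is the dimension spanned at the decoder by the subspaces of the differing words. So Lemma 4 holds with
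$$K_i=\mathsf c_i,\quad D_i=\mathsf d_i,\quad M_i=\mathsf y_i,\quad P_i=\mathsf p_i,\quad T_i=(\mathsf a_i-\mathsf c_i)^+.$$
For a relayed user $Q_i\ge\rho-\mathsf y_j$, and for a public user $Q_i=P_i$. If $j$ is public, each of $P_i^+,T_i^+,Q_i^+$ is at least the maximum of its unmarked version and $\mathsf b_j-\mathsf c_j$. The proof of Lemma 5 applies unchanged.

Conditions (a)–(d) follow directly from the stated region. For a public user $j$ we have $\mathsf d_j=0$ and
$$K_j+P_i^+\ge\mathsf e_i,\qquad K_1+K_2+T_i^+\ge\mathsf y_i.$$
These give (e), (g), (k) and (l). Condition (h) follows from $\mathsf e_i+\mathsf p_j\ge\mathsf b_j+\mathsf p_j\ge\max(\mathsf a_j,\mathsf c_j)$.

For (f), the region gives $R_i+2R_j\le\mathsf y_i+\mathsf p_j+\max(\mathsf a_j,\mathsf c_j)$. So it suffices to show
$$\mathsf y_i+\max(\mathsf a_j,\mathsf c_j)\le\max(\rho+\mathsf c_j,\ \mathsf y_j+\mathsf b_j).$$
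The left side is the largest of $\mathsf y_i+\mathsf c_j$, $\mathsf a_j+\mathsf b_j$ and $\mathsf a_1+\mathsf a_2$. The first is at most $\rho+\mathsf c_j$, and the second is at most $\mathsf y_j+\mathsf b_j$. If $\mathsf a_1+\mathsf a_2\le\mathsf b_1+\mathsf b_2$, the third is also at most $\mathsf y_j+\mathsf b_j$.

Otherwise, the determinant of the $2\times2$ channel matrix over $\mathbb F_2[[x]]$ has order $2\nu-\mathsf a_1-\mathsf a_2$. Its Smith form is $\operatorname{diag}(x^e,x^f)$, with $e+f$ equal to that order. Hence $\rho\ge2\nu-e-f=\mathsf a_1+\mathsf a_2$, as required. ∎
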